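\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[mathscr]{euscript}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}

\title{Signs of Fourier coefficients of Siegel cusp forms on a single discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
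\subjclass[2020]{Primary: 11F30, 11F46; Secondary: 11F11, 11N35, 11E12}
\keywords{Siegel cusp forms, fundamental Fourier coefficients, sign changes, large sieve}

\begin{document}

\begin{abstract}
Let $n\ge3$ be odd and $k\ge(n+3)/2$. We prove that, for all but $O(X^{1-\delta})$ odd square-free $d\le X$, every non-zero Siegel cusp form of degree $n$, weight $k$ and level one with real Fourier coefficients has both a positive and a negative coefficient of discriminant $d$. The exponent $\delta>0$ is absolute, and the exceptional set does not depend on the form.

This gives asymptotic formulas, with a power saving, for the number of sign changes along square-free and along prime discriminants. It also shows that the coefficients of any one non-exceptional discriminant determine the form. For a fixed form, the coefficients of both signs can be taken essentially as large as the Resnikoff--Salda\~na bound. All results are unconditional.
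\end{abstract}
\maketitle

\section{Introduction}

Among the Fourier coefficients $a_F(T)$ of a Siegel cusp form $F$, those with square-free discriminant are the hardest to reach, because the Hecke relations do not express them through smaller ones. They are also the ones needed in integral representations of $L$-functions. It is therefore natural to ask which discriminants carry a non-zero coefficient, and which signs occur there.

In degree $2$, Saha \cite{Sa} proved that infinitely many such coefficients are non-zero, and J\"a\"asaari--Lester--Saha \cite{JLS} found $X^{1-\eps}$ sign changes among the discriminants of size $X$. B\"ocherer--Das \cite{BD} established non-vanishing in every degree, and also at prime discriminants when the degree is odd; see \cite{Pr} for a recent extension. Das--Sarkar \cite{DS}, whose paper is the starting point of this one, counted sign changes in every degree. In odd degree they obtain $\gg X(\log X)^{-1/2}$ of them.

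These counts come from one Fourier--Jacobi coefficient of $F$, hence from one elliptic cusp form, and in integral weight \cite{DS} gets the correct order of magnitude for that form. A single elliptic form cannot give much more. It may be lacunary, it may vanish at all square-free multiples of some prime, and it supplies only one sign for each discriminant.

Here we use a power of $X$ many Fourier--Jacobi coefficients at once. In odd degree we show that \emph{both} signs occur on \emph{each} square-free discriminant, apart from a set which is sparse by a power of $X$. We begin with the statement in one variable on which this rests.

\subsection{A result on elliptic cusp forms}
For odd square-free $D$ let $\chi_D=\left(\frac{\cdot}{D}\right)$. Let $B\ge16$ be the absolute constant fixed in \eqref{eq:B}, and put $\gamma=1/(50B)$. We call a set $\cE$ of square-free integers in $[1,N]$ \emph{$(N,P)$-spread} if
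\begin{enumerate}[label=(S\arabic*)]
\item $\#\cE\ge NP^{-\gamma}$;
\item all prime factors of elements of $\cE$ exceed $(\log N)^{1/\gamma}$;
\item $\#\{m\in\cE: l\mid m\}\le l^{\gamma-1}\,\#\cE$ for every $l\ge1$.
\end{enumerate}

\begin{thm}\label{th:elliptic}
Let $\kappa\ge2$ be an integer and $A\ge B$. Let $P$ be large in terms of $\kappa$ and $A$, let $P^B\le N\le P^A$, and let $\cE$ be $(N,P)$-spread. Then, for all but at most $P^{3/4}$ odd primes $p\le P$, every non-zero $f\in S_\kappa(\Gamma_0(p),\chi_p)$ with real Fourier coefficients has coefficients of both signs on $\cE$.
\end{thm}

For example, \emph{any} set of at least $NP^{-\gamma}$ primes in $(P,N]$ is spread. The form $f$ need not be an eigenform, and it may be chosen after $\cE$.

\subsection{Results on Siegel cusp forms}
Throughout, $n\ge3$ is odd and $k\ge(n+3)/2$ is an integer. Let $S_k^n$ be the space of cusp forms of weight $k$ for $\Sp(2n,\Z)$, and let $S_k^n(\R)$ consist of those with real Fourier coefficients. Let $\Lambda_n^+$ be the set of positive definite half-integral matrices of size $n$. The discriminant of $T\in\Lambda_n^+$ is $d_T=\frac12\det(2T)$. As in \cite{DS}, $\flat$ is the set of odd square-free positive integers and $\mathbb P$ is the set of primes.

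\begin{thm}\label{th:main}
There is an absolute constant $\delta>0$ such that all but $O_{n,k}(X^{1-\delta})$ of the integers $d\in\flat\cap[1,X]$ have the following property. For every non-zero $F\in S_k^n(\R)$ there exist $T_+,T_-\in\Lambda_n^+$ with
\[
d_{T_+}=d_{T_-}=d\qquad\text{and}\qquad a_F(T_-)<0<a_F(T_+).
\]
\end{thm}

We call such $d$ \emph{non-exceptional}. For a fixed form we can also make the two coefficients large.

\begin{thm}\label{th:size}
For each $\eta>0$ there is $\delta'=\delta'(n,k,\eta)>0$ with the following property. If $0\ne F\in S_k^n(\R)$, then for all but $O_{F,\eta}(X^{1-\delta'})$ of the integers $d\in\flat\cap[1,X]$ there exist $T_\pm\in\Lambda_n^+$ of discriminant $d$ with
\[
\pm a_F(T_\pm)\ge d^{\frac k2-\frac{n+1}4-\eta}.
\]
\end{thm}

The exponent $\frac k2-\frac{n+1}4$ is the one in the upper bound proposed by Resnikoff--Salda\~na \cite{RS}.

\subsection{Applications of Theorem \ref{th:main}}
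For $\mathcal D=\flat$ or $\mathbb P$, let $\mathscr S_F(X,\mathcal D)$ be the largest number of sign changes in a sequence $a_F(T_1),a_F(T_2),\dots$ whose discriminants increase strictly and lie in $\mathcal D\cap[X,2X]$. This is the quantity studied in \cite[Theorem 1.4]{DS}, where the interval is $[X,MX]$ for a constant $M$.

\begin{cor}\label{cor:count}
For $0\neq F\in S_k^n(\R)$ we have
\[
\mathscr S_F(X,\flat)=\frac4{\pi^2}X+O_{n,k}(X^{1-\delta}),\qquad
\mathscr S_F(X,\mathbb P)=\pi(2X)-\pi(X)+O_{n,k}(X^{1-\delta}).
\]
\end{cor}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & square-free discriminants & prime discriminants\\
\midrule
\cite{DS} & $\gg X(\log X)^{-1/2}$ & $\gg X^{1-\vartheta-\eps}$ for some $\vartheta=\vartheta(F)<1$\\
\cite{DS}, under GRH & & $\gg X(\log X)^{-2-\eps}$\\
Corollary \ref{cor:count} & $\sim 4X/\pi^2$ & $\sim X/\log X$\\
\bottomrule
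\end{tabular}
\medskip
\caption{Sign changes of Siegel cusp forms of odd degree.}
\end{table}

\begin{cor}\label{cor:span}
Let $d$ be non-exceptional. Then a form in $S_k^n$ is determined by its Fourier coefficients of discriminant $d$. If $k>2n$, every form in $S_k^n(\R)$ is a linear combination, with non-negative coefficients, of the Poincar\'e series $P_T$ with $d_T=d$.
\end{cor}

For $n=3$, the matrices of prime discriminant $p$ correspond to the maximal orders of the quaternion algebra ramified at $p$ and $\infty$. So for all but $O(X^{1-\delta})$ primes $p\le X$, every non-zero $F\in S_k^3$ has a non-zero coefficient at a maximal order of that particular algebra. Such a coefficient is the input to Pollack's integral for the spinor $L$-function \cite{Po}.

\begin{rmk}
Theorem \ref{th:main} fails for $n=1$, where a discriminant carries only one coefficient. It also fails for even $n$, since the fundamental coefficients of an Ikeda lift \cite{Ik} depend only on the discriminant. We prove nothing about the other forms of even degree, nor about half-integral weight. We also do not know whether the exceptional set is finite.
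\end{rmk}

\subsection{Outline of the proofs}
Suppose there are many exceptional discriminants. A Fourier--Jacobi coefficient whose index has prime discriminant $p$ gives an elliptic form of level $p$, and each of its non-zero coefficients is a positive multiple of a single $a_F(T)$. We want to contradict Theorem \ref{th:elliptic} with these forms.

To prove that theorem we show that, for most $p$, the newforms of level $p$ stay almost orthonormal when their coefficients are restricted to $\cE$. The off-diagonal inner products are handled by Ramakrishnan's tensor product \cite{Ra} and a large sieve in the manner of Duke--Kowalski \cite{DK}. The diagonal ones need the spread conditions, since $\cE$ could otherwise consist of multiples of a few primes at which the eigenvalues vanish. There we use Linnik's device of raising a short sum to a high power.

The exceptional set has no reason to be spread. However, a large part of it becomes spread after division by a small integer $e$. This extremal argument, and the word ``spread'', are borrowed from work on sunflowers; see \cite{ALWZ}. The cost is that the Hecke operator $T(e)$ might annihilate our elliptic forms. To exclude this we construct, for every $e\in\flat$, a non-zero coefficient whose discriminant is divisible by $e$ and at most $e^{O(1)}$ (Proposition \ref{pr:divisible}). We put $e$ into the level, where the Hecke eigenvalues have modulus one, and use Kneser neighbours and strong approximation to see that the resulting form is non-zero. Finally, the radial isotropic position of Barthe \cite{Ba} and Forster \cite{Fo} lets the form $F$ vary with $d$.

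\section{Notation and preliminaries}\label{se:prelim}

The letters $p,q$ denote primes, and $p$ is always odd. The constants $C_0,C_1,\dots\ge1$ are absolute. Implied constants may depend on $\eps$ and on the fixed parameters $\kappa,A,r,n,k,\theta$; any dependence on $F$ is displayed. We write $\tau$ for the divisor function. We fix a smooth $W\ge0$ on $[0,\infty)$ which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.

\subsection{Newforms}
Let $\kappa\ge2$ and $D\in\flat$, and write $S_\kappa(D)=S_\kappa(\Gamma_0(D),\chi_D)$. The Fourier coefficients of $f\in S_\kappa(D)$ are $a_f(m)=c_f(m)m^{(\kappa-1)/2}$. Since $\chi_D$ is primitive, the set $\cH_D$ of normalised newforms is a basis of $S_\kappa(D)$. We have $\#\cH_D\ll D^2$ and $\#\cH_p\ll p$.

For $g\in\cH_D$ put $\lambda_g=c_g$. Then $|\lambda_g(m)|\le\tau(m)$ by Deligne, and
\begin{equation}\label{eq:unit}
|\lambda_g(q)|=1\qquad(q\mid D)
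\end{equation}
by \cite[Theorem 4.6.17]{Mi}. For $f=\sum_g\alpha_gg$ we define $\|f\|^2=\sum_g|\alpha_g|^2$. Thus
\begin{equation}\label{eq:sup}
|c_f(m)|\le\tau(m)\,(\#\cH_D)^{1/2}\,\|f\|.
\end{equation}

\subsection{Tensor products}
Let $\pi_g$ be the unitary cuspidal representation attached to $g$. Its contragredient is $\pi_{\bar g}\cong\pi_g\otimes\chi_D$, where $\bar g\in\cH_D$ has the conjugate coefficients. For $g,g'\in\cH_p$ we use the following published results.
\begin{enumerate}[label=(R\arabic*)]
\item The product $\sigma\boxtimes\sigma'$ of two isobaric representations of $\GL(2)$ exists as an isobaric representation of $\GL(4)$, and has the Rankin--Selberg local factors. If neither $g$ nor $g'$ is dihedral and they are not twists of each other, then $\Pi_{g,g'}:=\pi_g\boxtimes\pi_{\bar g'}$ is cuspidal \cite[Theorem M]{Ra}.
\item We have $\Pi_{g,g}=1\boxplus\Ad g$, and $\Ad g$ is cuspidal unless $g$ is dihedral \cite{GJ}. If $\Ad g\cong\Ad g'$, then $g'$ is a twist of $g$ \cite[Theorem 4.1.2]{Ra}.
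\item An isobaric representation is determined by almost all of its Satake parameters. For unitary cuspidal $\sigma,\sigma'$, the function $L(s,\sigma\times\tilde\sigma')$ is entire unless $\sigma'\cong\sigma\otimes|\cdot|^{it}$ for some real $t$, in which case it has exactly one pole, which is simple \cite{JS,MW}.
\end{enumerate}
We call two isobaric representations \emph{disjoint} if no cuspidal constituent of one is a twist by some $|\cdot|^{it}$ of a constituent of the other. All constituents below are unitary, because their Satake parameters have modulus one. Since $\chi_p^2=1$, we have the following identity of Satake parameters:
\begin{equation}\label{eq:wedge}
\wedge^2\Pi_{g,g'}=\Ad g\boxplus\Ad g'.
\end{equation}

\begin{lem}\label{le:ramified}
Let $g,g'\in\cH_p$.
\begin{enumerate}
\item If $g'$ is a twist of $g$, then $g'\in\{g,\bar g\}$. The number of dihedral forms in $\cH_p$ is $\ll p^{1/2}\log p$.
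\item Every cuspidal constituent of $\pi_g$, of $\Ad g$, and of $\Pi_{g,g'}$ with $g\ne g'$, is ramified at $p$ and at no other prime. In particular, two such representations belonging to different primes are disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The twisting character has trivial square and is unramified at the primes other than $p$, so it is $1$ or $\chi_p$. In particular a dihedral $g$ has complex multiplication by $\Q(\sqrt{-p})$. As its level is $p$, it comes from a Hecke character of conductor one and given infinity type. The number of these is at most the class number.

(ii) Only the ramification at $p$ of the constituents of $\Ad g$ and $\Pi_{g,g'}$ needs proof. At $p$, the representation $\pi_g$ is a principal series whose two characters restrict to $1$ and $\chi_p$ on $\Z_p^\times$. Hence, for any $g,g'$, the Euler factor of $\Pi_{g,g'}$ at $p$ has degree $2$. So its constituents that are unramified at $p$ have total degree at most $2$.

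An unramified constituent of degree one is $|\cdot|^{it}$. By (R3) it occurs only if $g=g'$ and $t=0$, and then only once. This settles the case of $\Ad g$.

If $g\ne g'$, the remaining possibility is $\Pi_{g,g'}=\sigma\boxplus\sigma'$, with $\sigma$ of degree $2$ and unramified at all primes. Then \eqref{eq:wedge}, (R1) and (R3) give
\[
\omega_\sigma\boxplus\omega_{\sigma'}\boxplus(\sigma\boxtimes\sigma')\cong\Ad g\boxplus\Ad g',
\]
where $\omega$ denotes the central character. But $\omega_\sigma$ is unramified, contradicting the case just settled.
\end{proof}

\subsection{Rankin--Selberg sums}

\begin{lem}\label{le:RS}
There is an absolute constant $C_1$ such that the following hold for $N\ge1$.
\begin{enumerate}
\item Let $\Pi,\Pi'$ be disjoint, each of the form $\pi_g$, $\Ad g$ or $\Pi_{g,g'}$, and built from newforms of levels $D,D'\le R$ respectively. Let $u$ be multiplicative, with $|u(q)|\le16$ for all $q$, and $u(q)=\lambda_\Pi(q)\overline{\lambda_{\Pi'}(q)}$ for $q>200$, $q\nmid DD'$. Suppose that $u$ is either supported on square-free integers, or completely multiplicative and zero at the primes $q\le200$. Then
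\[
\sum_mu(m)W(m/N)\ll R^{C_1}N^{3/4}.
\]
\item For $g\in\cH_D$ there is $\rho_g\gg D^{-1}$ such that
\[
\sum_{(m,2D)=1}\mu^2(m)|\lambda_g(m)|^2W(m/N)=\rho_gN+O(D^{C_1}N^{3/4}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\sum u(m)m^{-s}=L(s,\Pi\times\tilde\Pi')H(s)$. For $\Re s\ge3/4$, $q>200$ and $q\nmid DD'$, the Euler factor of $H$ at $q$ is $1+O(q^{-3/2})$; note that $200^{3/4}>32$. Each remaining factor is holomorphic and $\ll q^{O(1)}$. So $H$ is holomorphic and $\ll R^{O(1)}$ in this half-plane.

By (R1) and \cite{BH}, the conductor of $\Pi\times\tilde\Pi'$ is $R^{O(1)}$, and its archimedean parameters depend only on $\kappa$ and the types of $\Pi,\Pi'$. The convexity bound therefore gives $L(s,\Pi\times\tilde\Pi')\ll(R|s|)^{O(1)}$ on $\Re s=3/4$. We apply Mellin inversion and move the contour to that line. In case (i) no pole is crossed.

In case (ii) the same argument crosses a simple pole at $s=1$. The residue of the Dirichlet series there is $\gg D^{-\eps}L(1,\Ad g)$, and $L(1,\Ad g)\gg D^{-\eps}$ by Hoffstein--Lockhart \cite{HL}.
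\end{proof}

We now fix
\begin{equation}\label{eq:B}
B=4(C_1+4),\qquad\text{so that}\qquad P^{C_1}N^{3/4}\le NP^{-4}\quad\text{for }N\ge P^B.
\end{equation}

\section{A fourth moment and the large sieve}\label{se:sieve}

In this section $p\le P$ and $N\ge P^B$. For $f\in S_\kappa(p)$, Lemma \ref{le:RS}(i) and Deligne's bound give
\begin{equation}\label{eq:second}
\sum_m\mu^2(m)|c_f(m)|^2W(m/N)\ll N^{1+\eps}\|f\|^2.
\end{equation}
Combining this with \eqref{eq:sup} bounds the fourth moment with a loss of $P$. We need a smaller loss.

\begin{lem}\label{le:fourth}
For $f\in S_\kappa(p)$ we have
\[
\sum_m\mu^2(m)|c_f(m)|^4W(m/N)\ll N^{1+\eps}P^{1/2}\|f\|^4.
\]
\end{lem}

\begin{proof}
Let $f=\sum\alpha_gg$. By the triangle inequality we may treat its dihedral and non-dihedral parts separately. For the dihedral part, Lemma \ref{le:ramified}(i) gives $|c_f(m)|^2\ll N^\eps P^{1/2}\|f\|^2$ for $m\le2N$, and we conclude by \eqref{eq:second}.

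Now suppose that only non-dihedral $g$ occur. We have
\[
|c_f(m)|^2=\sum_{g'\notin\{g,\bar g\}}\alpha_g\overline{\alpha_{g'}}\lambda_g(m)\overline{\lambda_{g'}(m)}+O(N^\eps\|f\|^2).
\]
For every pair in this sum, $\Pi_{g,g'}$ is cuspidal with trivial central character. So two of these representations are either disjoint or isomorphic.

If $\Pi_{g_1,g_2}\cong\Pi_{g_3,g_4}$, then \eqref{eq:wedge}, (R2), (R3) and Lemma \ref{le:ramified}(i) give $g_3,g_4\in\{g_1,\bar g_1,g_2,\bar g_2\}$. Thus each pair has at most $16$ isomorphic partners. We estimate these terms by Deligne's bound and the others by Lemma \ref{le:RS}(i). The mean square of the sum is then
\[
\ll N^{1+\eps}\sum_{g,g'}|\alpha_g\alpha_{g'}|^2+NP^{-4}\Big(\sum_g|\alpha_g|\Big)^4\ll N^{1+\eps}\|f\|^4.\qedhere
\]
\end{proof}

For $f=\sum\alpha_gg$ and $f'=\sum\alpha'_gg$ in $S_\kappa(p)$, the off-diagonal part of $c_f\overline{c_{f'}}$ is
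\[
\Omega_{f,f'}(m)=\sum_{g\ne g'}\alpha_g\overline{\alpha'_{g'}}\lambda_g(m)\overline{\lambda_{g'}(m)}.
\]
For $g\in\cH_p$, let $\psi_g$ be the completely multiplicative function with $\psi_g(q)=|\lambda_g(q)|^2-1$ for $q>200$ and $\psi_g(q)=0$ otherwise. At the primes $q>200$, $q\ne p$, it equals $\lambda_{\Ad g}(q)$.

\begin{prop}\label{pr:sieve}
Let $p$ run over a set of odd primes up to $P$. For each $p$ choose $g_p\in\cH_p$, and forms $f_p,f_p'\in S_\kappa(p)$ of norm at most $1$. Then, for all complex $(b_m)_{m\le N}$,
\begin{align}
\sum_p\Big|\sum_{m\le N}b_m\mu^2(m)c_{f_p}(m)\Big|^2&\ll N^{1+\eps}\sum_m|b_m|^2,\label{eq:ls1}\\
\sum_p\Big|\sum_{m\le N}b_m\mu^2(m)\Omega_{f_p,f_p'}(m)\Big|^2&\ll N^{1+\eps}P^{1/2}\sum_m|b_m|^2,\label{eq:ls2}\\
\sum_p\Big|\sum_{m\le N}b_m\psi_{g_p}(m)\Big|^2&\ll N^{1+\eps}\sum_m|b_m|^2.\label{eq:ls3}
\end{align}
\end{prop}

\begin{proof}
In each case let $\Phi_p(m)$ be the factor multiplying $b_m$. By duality it suffices to bound the absolute row sums of the matrix
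\[
G_{p,p'}=\sum_m\Phi_p(m)\overline{\Phi_{p'}(m)}W(m/N).
\]
Each $\Phi_p$ is a linear combination of multiplicative functions attached to the representations in Lemma \ref{le:ramified}(ii), and the moduli of the coefficients have sum $O(P)$. Hence $G_{p,p'}\ll NP^{-2}$ for $p\neq p'$, by Lemma \ref{le:RS}(i) and \eqref{eq:B}.

It remains to bound $G_{p,p}$. In the first case this is \eqref{eq:second}. In the second case $\Omega_{f,f'}=c_f\overline{c_{f'}}+O(N^\eps)$, and we use Cauchy--Schwarz and Lemma \ref{le:fourth}. In the third case $|\psi_g(q)|\le3$, so
\[
G_{p,p}\ll N^{1+\eps}\prod_{q>200}(1-9q^{-1-\eps})^{-1}\ll N^{1+\eps}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:elliptic}}\label{se:elliptic}

Let $P$ be large, $P^B\le N\le P^A$, and let $\cE$ be $(N,P)$-spread. We write $\E$ for the average over $m\in\cE$. Since $N\le P^A$, a factor $N^\eps$ can be absorbed in $P^\gamma$.

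\subsection{The diagonal terms}

\begin{lem}\label{le:diagonal}
Let $w:\cE\to[-1,1]$. For all but $O(P^{1/2})$ odd primes $p\le P$, every $g\in\cH_p$ satisfies
\[
\E\big[w\,|\lambda_g|^2\big]=\E[w]+O(1/\log N).
\]
\end{lem}

\begin{proof}
Put $y=(\log N)^{1/\gamma}$, which exceeds both $200$ and $2^{1/\gamma}$. For $m\in\cE$ we have $|\lambda_g(m)|^2=\sum_{l\mid m}\psi_g(l)$. Let $\nu(l)=\E[w(m)\mathbf 1_{l\mid m}]$. By (S2), $\nu$ is supported on integers $l\le N$ whose prime factors exceed $y$. By (S1) and (S3),
\begin{equation}\label{eq:nu}
|\nu(l)|\le\min(l,P)^\gamma/l.
\end{equation}
We have
\[
\E\big[w|\lambda_g|^2\big]-\E[w]=\sum_Z\Sigma_Z(g),\qquad\Sigma_Z(g)=\sum_{Z<l\le2Z}\nu(l)\psi_g(l),
\]
where $Z$ runs over the $O(\log N)$ numbers $2^iy\le N$, $i\ge0$. For given $Z$ and $p$, let $g_p\in\cH_p$ maximise $|\Sigma_Z(g)|$. Primes with $\cH_p$ empty may be ignored.

\emph{The case $Z>P^B$.} By \eqref{eq:ls3} with length $2Z$, and \eqref{eq:nu}, we have $\sum_p|\Sigma_Z(g_p)|^2\ll P^{3\gamma}$. So $|\Sigma_Z(g_p)|\le P^{-\gamma}$ for all but $O(P^{5\gamma})$ primes.

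\emph{The case $Z\le P^B$.} Let $j$ be the least positive integer with $N':=(2Z)^j\ge P^B$. Then
\[
N'\le2P^{2B},\qquad j\le\log N,\qquad2^j\le N'^{\gamma}.
\]
Since $\psi_g$ is completely multiplicative, $\Sigma_Z(g)^j=\sum_{m\le N'}b_m\psi_g(m)$, where $b_m$ does not depend on $g$. If $b_m\neq0$, then $m$ has at most $\log N'/\log y$ prime factors, counted with multiplicity. The number of its ordered factorisations into $j$ factors is therefore at most $j^{\log N'/\log y}\le N'^{\gamma}$. By \eqref{eq:nu},
\[
|b_m|\le N'^{\gamma}Z^{(\gamma-1)j}\le N'^{\,3\gamma-1}.
\]
Now \eqref{eq:ls3}, with length $N'$ and $\eps=\gamma$, gives $\sum_p|\Sigma_Z(g_p)|^{2j}\ll N'^{\,7\gamma}$. So the number of primes with $|\Sigma_Z(g_p)|>Z^{-\gamma}$ is
\[
\ll N'^{\,9\gamma}\ll P^{18B\gamma}=P^{9/25}.
\]

In total we have discarded $O(P^{9/25}\log N)$ primes. For every newform of any other level,
\[
\sum_Z|\Sigma_Z(g)|\ll y^{-\gamma}+P^{-\gamma}\log N\ll1/\log N.\qedhere
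\]
\end{proof}

\subsection{Detecting a negative value}
Theorem \ref{th:elliptic} is the case $r=1$, $x_1=1$ of the next proposition, applied to $f$ and to $-f$.

\begin{prop}\label{pr:negative}
Let $r\ge1$. Let $x=(x_1,\dots,x_r)$ map $\cE$ to the unit sphere of $\R^r$, and suppose that $\E[x_ix_j]=\delta_{ij}/r$. If $P$ is large in terms of $\kappa,A,r$, then all but at most $P^{3/4}$ odd primes $p\le P$ have the following property. Whenever $f_1,\dots,f_r\in S_\kappa(p)$ have real coefficients and are not all zero, there is $m\in\cE$ with
\[
\sum_ix_i(m)c_{f_i}(m)<-P^{-1/3}\Big(\sum_i\|f_i\|^2\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
Suppose that the property fails on a set $\mathcal P$ of more than $P^{3/4}$ primes. For each $p\in\mathcal P$ choose a counterexample $f_{p,i}=\sum_g\alpha_{i,g}g$ with $\sum_i\|f_{p,i}\|^2=1$. Put $Y_p=\sum_ix_ic_{f_{p,i}}$. This is a real function on $\cE$, and $Y_p\ge-P^{-1/3}$ everywhere. Its second moment is
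\begin{equation}\label{eq:Y2}
\E[Y_p^2]=\sum_{i,j}\sum_{g\in\cH_p}\alpha_{i,g}\overline{\alpha_{j,g}}\,\E\big[x_ix_j|\lambda_g|^2\big]+R_p,\qquad
R_p=\sum_{i,j}\E\big[x_ix_j\Omega_{f_{p,i},f_{p,j}}\big].
\end{equation}

We apply \eqref{eq:ls1} and \eqref{eq:ls2} with $b_m=x_i(m)/\#\cE$ and $b_m=x_i(m)x_j(m)/\#\cE$ respectively, extended by zero outside $\cE$. In both cases $\sum|b_m|^2\le P^\gamma/N$ by (S1). Hence
\[
\sum_{p\in\mathcal P}|\E[Y_p]|^2\ll P^{2\gamma},\qquad\sum_{p\in\mathcal P}|R_p|^2\ll P^{1/2+2\gamma}.
\]
So at least half of the primes in $\mathcal P$ satisfy
\begin{equation}\label{eq:mean}
\E[Y_p]\ll P^{\gamma-3/8},\qquad R_p\ll P^{\gamma-1/8}.
\end{equation}
Among them we can choose one for which the conclusion of Lemma \ref{le:diagonal} holds for all the weights $w=x_ix_j$. For this prime, \eqref{eq:Y2} gives $\E[Y_p^2]=1/r+O(1/\log N)$.

Lemma \ref{le:fourth} and (S1) give $\E[Y_p^4]\ll P^{1/2+2\gamma}$. By H\"older's inequality,
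\[
\E|Y_p|\ge\E[Y_p^2]^{3/2}\,\E[Y_p^4]^{-1/2}\gg P^{-1/4-\gamma}.
\]
On the other hand $|Y_p|\le Y_p+2P^{-1/3}$, so \eqref{eq:mean} gives $\E|Y_p|\ll P^{-1/3}$. As $\gamma\le1/800$, this is a contradiction for large $P$.
\end{proof}

\section{Siegel cusp forms}\label{se:siegel}

We may assume that $S_k^n\ne0$. Since $n$ is odd, $k$ is then even, and $a_F(T)$ depends only on the $\GL(n,\Z)$-class of $T$. From now on $\kappa=k-\frac{n-1}2\ge2$.

It is convenient to work with lattices. A \emph{lattice} $L$ carries a positive definite integral quadratic form $Q$, with bilinear form $(x,y)=Q(x+y)-Q(x)-Q(y)$ and dual lattice $L^\sharp$. We put $L_q=L\otimes\Z_q$. If $L$ has rank $n$ and Gram matrix $2T$, we write $d_L=d_T$ and $a_F(L)=a_F(T)$. If $M$ has rank $n-1$, then $d_M$ denotes the determinant of its Gram matrix.

For $L$ of rank $n$, the form $Q^\sharp(v)=2d_L\,(v,v)$ on $L^\sharp$ is integral: its matrix in the dual basis is the adjugate of $2T$. If $v\in L^\sharp$ is primitive, then
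\begin{equation}\label{eq:perp}
d_M=Q^\sharp(v)\qquad\text{for }M=L\cap v^\perp.
\end{equation}
If $d_L\in\flat$, the Jordan decomposition shows that for every prime $q$, including $q=2$,
\begin{equation}\label{eq:jordan}
L_q=U_q\perp\Z_qw_q,\qquad U_q\text{ unimodular of rank }n-1,\qquad(w_q,w_q)\in2d_L\Z_q^\times.
\end{equation}

\subsection{Fourier--Jacobi coefficients}
The following passage to one variable is standard; compare \cite{Sa,BD,DS}. Let $M$ have rank $n-1$, with $D=d_M\in\flat$. For $m\ge1$ put
\[
R_M(m)=\{\xi\in M^\sharp/M:\ Q(\xi)+m/D\in\Z\}.
\]
For $\xi\in R_M(m)$ let $L_{\xi,m}=M+\Z(\xi+z)$, where $z$ is a new vector orthogonal to $M$ with $Q(z)=m/D$. This is a lattice of rank $n$ and discriminant $m$. Every lattice of rank $n$ containing $M$ primitively arises in this way. The reflection in $z$ shows that $L_{-\xi,m}\cong L_{\xi,m}$.

The group $M^\sharp/M$ is an orthogonal sum of non-degenerate groups of order $q$, one for each $q\mid D$. For $t\mid D$, let $\iota_t$ change the sign of the components at the primes dividing $t$. If $\xi\in R_M(m)$, its $q$-component vanishes exactly when $q\mid m$, and
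\begin{equation}\label{eq:orbit}
R_M(m)=\{\iota_t\xi:\ t\mid D/(D,m)\},
\end{equation}
where the listed elements are distinct.

\begin{lem}\label{le:FJ}
For $F\in S_k^n$ there is a form $f_{F,M}\in S_\kappa(D)$ with
\[
a_{f_{F,M}}(m)=\sum_{\xi\in R_M(m)}a_F(L_{\xi,m})\qquad(m\ge1).
\]
If $D$ is prime, the sum has at most two terms, and they are equal.
\end{lem}

\begin{proof}
The Fourier--Jacobi coefficient of $F$ of index $M$ is a Jacobi cusp form. Its theta components are
\[
h_\xi(\zeta)=\sum_{m:\ \xi\in R_M(m)}a_F(L_{\xi,m})\exp(2\pi im\zeta/D).
\]
They form a vector-valued cusp form of weight $\kappa$ for the dual Weil representation of $M^\sharp/M$; see \cite{BS}. This discriminant form has even signature, and its order and level are $D$. The standard formulas for the Weil representation therefore give
\[
h_0\in S_\kappa(D),\qquad h_0(-1/\zeta)=c\,\zeta^\kappa\sum_\xi h_\xi(\zeta)\quad\text{with }c\neq0.
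\]
So $f_{F,M}(\zeta)=\sum_\xi h_\xi(D\zeta)$ is a multiple of the Fricke transform of $h_0$. As $\chi_D$ is real, it lies in $S_\kappa(D)$. The last assertion follows from \eqref{eq:orbit}.
\end{proof}

\subsection{Sublattices of prescribed discriminant}
We need the following analogue of Linnik's theorem, due to Weiss \cite{We}; an explicit form follows from \cite[Theorem 3.1]{TZ}, applied to a ring class field. \emph{A primitive positive definite integral binary form of discriminant $-\Delta$ represents at least $\Delta^{-C_0}x/\log x$ primes up to $x$, whenever $x\ge\Delta^{C_0}$.}

\begin{lem}\label{le:primes}
Let $L$ have rank $n$ and discriminant $d\in\flat$, and let $e\in\flat$. For each $q\mid e$ with $q\nmid d$, choose an isotropic line $\ell_q$ in $L/qL=L^\sharp/qL^\sharp$. If $x/(de)^{C_2}$ is large in terms of $n$, then there are $\gg(de)^{-C_2}x/\log x$ primes $p\le x$, $p\nmid2de$, with the following property: $ep=Q^\sharp(v)$ for some primitive $v\in L^\sharp$ whose reductions span the chosen lines $\ell_q$.
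\end{lem}

\begin{proof}
We use the dual of a Minkowski-reduced basis of $L$. In this basis the coefficients of $Q^\sharp$ are $O(d)$. By \eqref{eq:jordan}, $Q^\sharp$ takes a unit value at $w_q/(w_q,w_q)$ for every $q$.

For each $q\mid e$ there is a vector in $L_q^\sharp$ at which $Q^\sharp$ has valuation exactly one. If $q\mid d$, we take a vector of unit norm in $U_q$. If $q\nmid d$, we lift a generator of $\ell_q$ and adjust it modulo $q^2$, which is possible because $Q^\sharp$ is non-degenerate modulo $q$.

By the Chinese remainder theorem there is $v_1\in L^\sharp$, with coordinates in $[1,e^2]$, congruent modulo $q^2$ to the chosen vector for every $q\mid e$. Then $a:=Q^\sharp(v_1)\ll de^4$ is divisible by $e$, and $a/e$ is coprime to $e$. In the same way we find $v_2$, linearly independent of $v_1$ and with coordinates in $[1,2a]$, such that $Q^\sharp(v_2)$ is coprime to $a$. The binary form
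\[
e^{-1}Q^\sharp(s_1v_1+es_2v_2)=(a/e)s_1^2+b\,s_1s_2+eQ^\sharp(v_2)s_2^2
\]
is integral and positive definite. Its outer coefficients are coprime, and its discriminant is $O(da^3)$.

We apply the theorem quoted above and discard the primes dividing $2de$. If the form takes the value $p\nmid e$, then $(s_1,e)=1$. So $v=s_1v_1+es_2v_2$ spans $\ell_q$ modulo $q$. It is primitive, because $Q^\sharp(v)=ep$ is square-free.
\end{proof}

\subsection{Neighbours}
Let $d\in\flat$, and let $\mathcal C_d$ be the finite set of isometry classes of lattices of rank $n$ and discriminant $d$. Let $q\nmid2d$. A \emph{$q$-neighbour} of $L$ is a lattice $L'\subset L\otimes\Q$ such that $L\cap L'$ has index $q$ in both $L$ and $L'$. We recall three facts from Kneser's theory \cite{Kn}.
\begin{itemize}
\item The $q$-neighbours of $L$ lie in the genus of $L$.
\item They correspond bijectively to the isotropic lines $\ell\subset L/qL$, through $(L\cap L')/qL=\ell^\perp$.
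\item The lattices which agree with $L$ away from $q$ and are unimodular at $q$ form a connected graph under the neighbour relation.
\end{itemize}
For $\phi:\mathcal C_d\to\R$, let $\cK_q\phi(L)$ be the average of $\phi$ over the $q$-neighbours of $L$.

\begin{lem}\label{le:neighbour}
The operator $1+\cK_q$ is invertible. For the supremum norm, its inverse has norm at most $q^{K}$, where $K$ depends only on $n$ and $d$.
\end{lem}

\begin{proof}
Suppose that $\cK_q\phi=-\phi$ with $\phi\ne0$, and choose $L$ where $|\phi|$ is largest. Then $\phi=-\phi(L)$ on all neighbours of $L$. Repeating this, we see that the sign of $\phi$ is a proper two-colouring of the connected graph described above. The group $G=\Spin(L\otimes\Q_q)$ acts on this graph. It is perfect, since $L\otimes\Q_q$ is isotropic of dimension at least $3$, so it preserves the two colours.

By \eqref{eq:jordan} and $n-1\ge2$, at every prime the form $Q$ represents all local units. The reflection in a vector of unit norm preserves the local lattice, so the local spinor norms of rotations of $L$ include all units. Hence the genus of $L$ consists of one spinor genus \cite[\S102]{OM}. By strong approximation \cite[104:4]{OM}, every lattice in this genus is isometric to one in the orbit $GL$. Applied to a neighbour $L'$, this gives $\phi(L')=\phi(L)$, a contradiction.

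Finally, multiplying $1+\cK_q$ by the number of neighbours gives an invertible integer matrix of size $\#\mathcal C_d$, with entries at most $2q^n$. The bound for the inverse follows from Cramer's rule.
\end{proof}

\subsection{Discriminants with a given divisor}
B\"ocherer--Das \cite[Theorem 1.1]{BD} proved that, for odd $n$ and $k\ge(n+3)/2$, every non-zero $F\in S_k^n$ has a non-zero Fourier coefficient with discriminant in $\flat$. We need the following refinement.

\begin{prop}\label{pr:divisible}
Let $0\ne F\in S_k^n(\R)$ and $e\in\flat$. There is a lattice $L_1$ of rank $n$ with
\[
d_{L_1}\in\flat,\qquad e\mid d_{L_1},\qquad d_{L_1}\ll e^{C_3},\qquad|a_F(L_1)|\gg_Fe^{-K_1}.
\]
The exponent $K_1$ and the first implied constant depend only on $n$ and $k$.
\end{prop}

\begin{proof}
By \cite{BD}, the function $a_F$ is not identically zero on $\mathcal C_{d_0}$ for some $d_0\in\flat$. As $S_k^n$ has finite dimension, we can take $d_0$ bounded in terms of $n$ and $k$. Put $e'=e/(e,d_0)$.

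\emph{Step 1: a non-zero sum over neighbours.} Suppose we are given $L\in\mathcal C_{d_0}$ and isotropic lines $\ell_q\subset L/qL$ for $q\mid e'$. For $t\mid e'$, let $L^{(t)}$ be the lattice obtained from $L$ by passing to the neighbour along $\ell_q$ at each $q\mid t$. Put
\[
\Sigma=\sum_{t\mid e'}a_F(L^{(t)}).
\]
The average of $\Sigma$ over all choices of lines is the value at $L$ of $\prod_{q\mid e'}(1+\cK_q)\,a_F$. By Lemma \ref{le:neighbour} we can choose $L$ and the lines so that $|\Sigma|\gg_Fe^{-K}$.

\emph{Step 2: a non-zero form of level divisible by $e$.} Lemma \ref{le:primes} gives a prime $p\nmid2d_0e$ with $p\ll e^{C_2+1}$, and a primitive $v\in L^\sharp$ spanning the chosen lines, with $Q^\sharp(v)=D:=ep$. Let $M=L\cap v^\perp$. Then $d_M=D$ by \eqref{eq:perp}, and $L=L_{\xi,d_0}$ for some $\xi\in R_M(d_0)$, where $z$ is a multiple of $v$.

We claim that $L_{\iota_t\xi,d_0}=L^{(t)}$ for $t\mid e'$. At a prime $q\nmid t$, both sides have localisation $L_q$. At $q\mid t$, the left side has localisation
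\[
M_q+\Z_q(\xi-z)=s_vL_q,\qquad\text{where }s_v(x)=x-\frac{2(x,v)}{(v,v)}v.
\]
Here $L_q$ is unimodular, $v$ is primitive in it, and $(v,v)$ has valuation one. So
\[
L_q\cap s_vL_q=\{x\in L_q:(x,v)\equiv0\bmod q\},
\]
which shows that $s_vL_q$ is the neighbour along $\ell_q$. This proves the claim.

Let $f=f_{F,M}$. Since $\iota_{e'p}\xi=-\xi$, Lemma \ref{le:FJ} and \eqref{eq:orbit} give $a_f(d_0)=2\Sigma$. By \eqref{eq:sup}, $\|f\|\gg|\Sigma|/D$.

\emph{Step 3: a coefficient at a multiple of $e$.} Write $f=\sum\alpha_gg$. For $(m,D)=1$ we have $c_f(em)=\sum_g\alpha_g\lambda_g(e)\lambda_g(m)$, and $|\lambda_g(e)|=1$ by \eqref{eq:unit}. Lemma \ref{le:RS} therefore gives
\[
\sum_{(m,2D)=1}\mu^2(m)|c_f(em)|^2W(m/N)=N\sum_g\rho_g|\alpha_g|^2+O\big(D^{C_1+2}N^{3/4}\|f\|^2\big).
\]
Take $N$ to be a large constant multiple of $D^{4C_1+12}$. The right side is then $\gg N\|f\|^2/D$. So there is a square-free $m\le2N$, coprime to $2D$, with $|c_f(em)|\gg\|f\|D^{-1/2}$.

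By Lemma \ref{le:FJ}, $a_f(em)$ is a sum of at most $D$ coefficients of $F$ of discriminant $em$. One of them has modulus $\gg|\Sigma|D^{-5/2}$. Since $D\ll e^{C_2+2}$, this proves the proposition.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:size}}\label{se:final}

Fix $0<\theta\le1/(2B)$, and put
\begin{equation}\label{eq:param}
\delta=\frac{\gamma\theta}{10\,C_2C_3},\qquad P=X^\theta.
\end{equation}
Let $X$ be large in terms of $n,k,\theta$. Suppose we are given a set $E\subset\flat\cap[1,X]$ with $\#E\ge X^{1-\delta}$, and a non-zero form $F_d\in S_k^n(\R)$ for each $d\in E$. Let $r_0=\dim_\R S_k^n(\R)$.

\subsection{Reduction to a spread set}

\begin{lem}\label{le:spread}
There exist an integer $e\in\flat$ with $e\le P^{1/(5C_2C_3)}$, and an $(X/e,P)$-spread set $\cE$ with $e\cE\subset E$, such that the following holds. There are linearly independent $G_1,\dots,G_r\in S_k^n(\R)$ and unit vectors $x(m)\in\R^r$, $m\in\cE$, such that $F_{em}$ is a positive multiple of $\sum_ix_i(m)G_i$, and $\E[x_ix_j]=\delta_{ij}/r$.
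\end{lem}

\begin{proof}
Let $y=(\log X)^{1/\gamma}$. For a square-free $s$ composed of primes up to $y$, let $E_s$ be the set of $d\in E$ with $\prod_{q\mid d,\,q\le y}q=s$. By Chebyshev's bound,
\[
\sum_ss^{\gamma-1}\le\exp\Big(\sum_{q\le y}q^{\gamma-1}\Big)=\exp\big(O(y^\gamma/\log y)\big)=X^{o(1)}.
\]
So there is an $s$ with $\#E_s\ge s^{\gamma-1}X^{1-\delta-o(1)}$.

Consider the pairs $(t,V)$, where $t\ge1$ is an integer with no prime factor up to $y$, and $V$ is a subspace of $S_k^n(\R)$. Choose a pair which maximises
\[
t^{1-\gamma}\,(2r_0)^{-\dim V}\,\#\{d\in E_s:\ t\mid d,\ F_d\in V\};
\]
this expression takes only finitely many values. Put
\[
e=st,\qquad N=X/e,\qquad r=\dim V,\qquad\cE=\{d/e:\ d\in E_s,\ t\mid d,\ F_d\in V\}.
\]
Comparison with the pair $(1,S_k^n(\R))$ gives
\[
N\ge\#\cE\ge e^{\gamma}NX^{-2\delta}.
\]
Hence $e\le X^{2\delta/\gamma}=P^{1/(5C_2C_3)}$. Since $X^{2\delta}\le P^\gamma$, we also get (S1). Condition (S2) holds by construction. If $l$ divides some element of $\cE$, comparison with $(tl,V)$ gives (S3). Comparison with $(t,V')$, for a proper subspace $V'\subset V$, gives
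\begin{equation}\label{eq:subspace}
\#\{m\in\cE:F_{em}\in V'\}\le\#\cE/(2r).
\end{equation}

It remains to choose a basis of $V$, for which we follow \cite{Ba,Fo}. Fix a Euclidean structure on $V$. On the positive definite quadratic forms $\mathfrak q$ on $V$ of determinant one, consider the function
\[
\mathcal J(\mathfrak q)=\E\big[\log\mathfrak q(F_{em})\big].
\]
Take a sequence of such forms whose largest eigenvalue $\Lambda$ tends to infinity, and whose corresponding unit eigenvectors converge to some $u$. Along this sequence $\mathfrak q(F_{em})\gg\Lambda^{1-r}$ for all $m$, and $\mathfrak q(F_{em})\gg\Lambda$ if $F_{em}\notin u^\perp$. (These constants may depend on all the data.) By \eqref{eq:subspace}, $\mathcal J(\mathfrak q)\ge\frac12\log\Lambda-O(1)$, which tends to infinity. Therefore $\mathcal J$ attains its minimum.

Let $G_1,\dots,G_r$ be an orthonormal basis for a minimising form, and let $x(m)$ be the coordinate vector of $F_{em}$, divided by its length. The derivative of $\mathcal J$ in the direction of a symmetric matrix $H$ of trace zero is $\E[x^tHx]$, and it must vanish. So the matrix $\E[xx^t]$ is scalar. Its trace is $1$, and the lemma follows.
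\end{proof}

\subsection{Applying the one-variable result}

\begin{prop}\label{pr:final}
There exist $d\in E$ and a lattice $L$ of discriminant $d$ with $a_{F_d}(L)<0$. If all the $F_d$ are equal to one form $F$, we can arrange that
\[
-a_F(L)\gg_Fd^{(\kappa-1)/2}P^{-K_2},
\]
where $K_2$ depends only on $n$ and $k$.
\end{prop}

\begin{proof}
Take $e,\cE,G_i,x$ from Lemma \ref{le:spread}, and put $N=X/e$. Then $P^B\le X^{1/2}\le N\le P^{1/\theta}$. If all the $F_d$ equal $F$, then $r=1$, and we may take $G_1=F$ and $x_1=1$.

Proposition \ref{pr:divisible}, applied to $G_1$ and $e$, gives a lattice $L_1$ with $a_{G_1}(L_1)\ne0$. Its discriminant $d_1=em_1\in\flat$ satisfies $d_1^{C_2}\ll P^{1/5}$. We apply Lemma \ref{le:primes} to $L_1$, with $1$ in place of $e$. Together with \eqref{eq:perp}, it gives $\gg P^{4/5}/\log P$ primes $p\le P$, $p\nmid2d_1$, for which $L_1$ has a primitive sublattice $M_p$ of rank $n-1$ with $d_{M_p}=p$.

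For each such $p$, define
\[
f_{p,i}=e^{-(\kappa-1)/2}\,f_{G_i,M_p}\big|T(e)\in S_\kappa(p),
\]
where $T(e)$ is the Hecke operator. These forms have real coefficients, and
\[
c_{f_{p,i}}(m)=c_{f_{G_i,M_p}}(em)\qquad\text{for }(m,e)=1.
\]
By Lemma \ref{le:FJ},
\begin{equation}\label{eq:nonzero}
c_{f_{p,1}}(m_1)=2\,a_{G_1}(L_1)\,d_1^{-(\kappa-1)/2}\ne0.
\end{equation}

We have more than $P^{3/4}$ primes at our disposal. So Proposition \ref{pr:negative}, with $A=1/\theta$, applies to one of them. It gives $m\in\cE$ such that, with $d=em\in E$,
\begin{equation}\label{eq:neg}
\sum_ix_i(m)\,c_{f_{G_i,M_p}}(d)<-P^{-1/3}\|f_{p,1}\|<0.
\end{equation}
Since $f_{F,M}$ is linear in $F$, the left side is a positive multiple of the $d$-th coefficient of $f_{F_d,M_p}$. By Lemma \ref{le:FJ}, that coefficient is $a_{F_d}(L)$ or $2a_{F_d}(L)$, for a lattice $L$ of discriminant $d$. This proves the first assertion.

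If all the $F_d$ equal $F$, then \eqref{eq:sup}, \eqref{eq:nonzero} and Proposition \ref{pr:divisible} give
\[
\|f_{p,1}\|\gg_Fe^{-K_1}d_1^{-\kappa}P^{-1/2}.
\]
As $e,d_1\ll P$, the second assertion follows from \eqref{eq:neg}, with $K_2=K_1+\kappa+1$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\theta=1/(2B)$, so that the number $\delta$ in \eqref{eq:param} is absolute. Let $E$ be the set of exceptional $d\in\flat\cap[1,X]$. For each $d\in E$ there is a non-zero $F_d\in S_k^n(\R)$ which misses one of the two signs on the discriminant $d$. After replacing $F_d$ by $-F_d$ if necessary, all its coefficients of discriminant $d$ are non-negative. Proposition \ref{pr:final} then shows that $\#E<X^{1-\delta}$, once $X$ is large in terms of $n$ and $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:size}]
Note that $\frac{\kappa-1}2=\frac k2-\frac{n+1}4$. Choose $\theta\le1/(2B)$ with $K_2\theta\le\eta/4$, and let $\delta'$ be the corresponding number in \eqref{eq:param}. Let $E$ be the set of $d\in\flat\cap[X^{1/2},X]$ such that $a_F(T)>-d^{(\kappa-1)/2-\eta}$ for all $T$ of discriminant $d$.

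If $\#E\ge X^{1-\delta'}$, Proposition \ref{pr:final} gives some $d\in E$ with $d^{-\eta}\gg_FX^{-\eta/4}$. This is false for large $X$, because $d\ge X^{1/2}$. Hence $\#E<X^{1-\delta'}$. The same argument applies to $-F$, and the integers $d<X^{1/2}$ are negligible.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:count} and \ref{cor:span}]
We run through the non-exceptional elements of $\mathcal D\cap[X,2X]$ in increasing order, choosing $T_+$ and $T_-$ alternately. With the trivial upper bound, this gives
\[
\mathscr S_F(X,\mathcal D)=\#(\mathcal D\cap[X,2X])+O(X^{1-\delta}).
\]
Since $\#(\flat\cap[X,2X])=4X/\pi^2+O(X^{1/2})$ and $\delta<1/2$, Corollary \ref{cor:count} follows.

Now let $d$ be non-exceptional. The map $F(Z)\mapsto\overline{F(-\bar Z)}$ preserves $S_k^n$ and conjugates the Fourier coefficients, so $S_k^n=S_k^n(\R)\oplus iS_k^n(\R)$. If all coefficients of $F$ of discriminant $d$ vanish, then so do those of its two real components, and both are zero by Theorem \ref{th:main}.

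For $k>2n$ the series $P_T$ lie in $S_k^n(\R)$, and the Petersson product $\langle F,P_T\rangle$ is a positive multiple of $a_F(T)$. The series with $d_T=d$ generate a closed convex cone, as there are only finitely many of them. If this cone were not all of $S_k^n(\R)$, there would be a non-zero real $F$ with $\langle F,P_T\rangle\ge0$ whenever $d_T=d$. This contradicts Theorem \ref{th:main}.
\end{proof}

\end{document}
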